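\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\iprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmax}{arg\,max}

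\title{Optimal Robust Regression without Moment Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the covariance is unknown, efficient robust estimators have usually needed a Sum of Squares certificate for higher moments of the data in order to beat error $\sqrt\e$. We show that in linear regression the covariates need no such certificate, and no moments beyond the second. It is enough that they be \emph{correlated} with some random vector that has a certificate. We call this vector an instrument. The algorithm is not told what it is.
\begin{itemize}
\item \textbf{Optimal regression.} Suppose the noise is conditionally centered with a bounded $t$-th moment, for a real $t>2$, and an $\e$-fraction of covariates and labels is replaced adversarially. We give a polynomial-time algorithm with the optimal, dimension-free error $O(\e^{1-1/t})$ for every covariate distribution with an instrument of constant strength. There is no dependence on the condition number.
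\item \textbf{Covariates with two moments.} The theorem applies to \emph{every} distribution of bounded covariance after a Gaussian perturbation of constant size. It also applies to heavy-tailed product and elliptical distributions, and to the certifiably hypercontractive distributions of earlier work.
\end{itemize}
The main tool is a convex program that, given corrupted covariates, either produces an instrument or produces a quadratic form whose mass lies mostly on the outliers.
\end{abstract}

\tableofcontents

\section{Introduction}

Hopkins and Li \cite{HL18} and Kothari, Steinhardt and Steurer \cite{KSS18} showed how to use higher moments in robust statistics. If a bound on the $t$-th moments of a distribution has a Sum of Squares (SoS) proof, then its mean can be estimated in polynomial time from $\e$-corrupted samples with error $O(\e^{1-1/t})$. Second moments alone give $\sqrt\e$. Information-theoretically the SoS proof plays no role, and whether algorithms need it has been asked repeatedly \cite{HL19,DHPT,HT26}. Progress has come from proving certificates for more distributions, now including all subgaussian \cite{DHPT} and all log-concave \cite{Sto26} ones.

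We take up this question for the following problem.
\begin{quote}
\textbf{Robust linear regression.} Independent pairs $(x_i,y_i)\in\R^d\times\R$ are drawn with $y=\iprod{x,\theta^*}+\xi$ and $\E[\xi\mid x]=0$. An adversary inspects them and replaces $\e n$ of the $n$ pairs. Estimate $\theta^*$ in the prediction norm $\|\Sigma^{1/2}(\hat\theta-\theta^*)\|$, where $\Sigma=\E xx^\top$ is unknown.
\end{quote}
The best efficient algorithms for unknown $\Sigma$ assume that $x$ is certifiably hypercontractive \cite{KKM18,BP21}. This is an upper bound on the tails of $x$, and it is fragile. Adding an independent heavy-tailed vector to Gaussian covariates destroys it, although the Gaussian part still carries information about $\theta^*$.

We replace the upper bound by a condition that survives such additions: the covariates should \emph{contain} something certifiable. The rest of $x$ may have infinite third moments, or may encode a worst-case instance of moment certification.

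\subsection{Results}

Throughout, the noise satisfies $\E[|\xi|^t\mid x]\le\sigma^t$. It may be skewed, and its law may depend on $x$. We begin with a special case.

\begin{theorem}[Informal, smoothed covariates]\label{thm:smoothed}
Fix a real $t>2$ and $\tau\in(0,1]$. Let $x=e+g$, where $e$ is \emph{any} random vector with $\E ee^\top\preceq\Id$ and $g\sim\cN(0,\tau^2\Id)$ is independent of $e$. For all $\e\le\e_0(t,\tau)$ there is an algorithm using $(d/\e)^{O_t(1)}$ time and $\e$-corrupted samples whose error is $O_t(\sigma\e^{1-1/t}/\tau^2)$ with high probability.
\end{theorem}

The algorithm sees only $x$, not $e$ or $g$. The rate $\e^{1-1/t}$ is optimal even when $d=1$ (Appendix~\ref{app:lower}). It depends on the moments of the noise and not on those of the covariates. With subgaussian noise we may take $t$ as large as we like, and get error $O(\e^{1-\gamma})$ in polynomial time for every fixed $\gamma>0$.

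For the general statement, suppose $\Sigma=\Id$ for the moment. A \emph{$(q,\beta)$-instrument} for $x$ is a random vector $W$, jointly distributed with $x$, such that
\[
\|v\|^q-\E\iprod{W,v}^q\ \text{ is a sum of squares in $v$},\qquad \sigma_{\min}\bigl(\E\,Wx^\top\bigr)\ge\beta .
\]
For general $\Sigma$ we apply this to $\Sigma^{-1/2}x$ (Definition~\ref{def:instrument}).

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
Let $q\ge t>2$ with $q$ even, and suppose $x$ has a $(q,\beta)$-instrument. If $\e^{1/2-1/t-1/q}$ is at most a small constant times $\beta$, then $\theta^*$ can be estimated with error $O(\sigma\e^{1-1/t}/\beta^2)$ using $(d/\e)^{O(q)}$ time and $\e$-corrupted samples.
\end{theorem}

Taking $W$ proportional to $\Sigma^{-1/2}x$ shows that certifiably hypercontractive covariates have instruments. Appendix~\ref{app:examples} gives the following further examples, in each of which $\beta=\Omega(1/\sqrt q)$ for every even $q$.
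\begin{enumerate}
\item $x=g+e$, where the subgaussian vector $g$ carries a constant fraction of the variance in every direction, and $e$ is arbitrary and merely uncorrelated with $g$.
\item $x$ is drawn with constant probability from such a subgaussian law, and otherwise from an arbitrary law.
\item $x$ is an unknown invertible linear image of a vector with independent centered coordinates, each having comparable $L_1$ and $L_2$ norms.
\item $x$ is a Gaussian times an independent scalar with comparable $L_1$ and $L_2$ norms. An example is the multivariate Student distribution with any fixed number $\nu>2$ of degrees of freedom.
\end{enumerate}
In these examples, with subgaussian noise and $t=q=\Theta(\log(1/\e))$, the error is $O(\e\log^{3/2}(1/\e))$ in quasipolynomial time. To our knowledge, no earlier polynomial-time algorithm achieves dimension-free error $o(\sqrt\e)$ for covariates with unknown covariance and only two moments.

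\paragraph{What is not proved.} We do not settle the original question for \emph{mean} estimation, namely whether bounded moments alone allow efficient error $o(\sqrt\e)$. Our method uses the freedom to multiply a centered residual by any function of $x$, and mean estimation offers no such freedom. For regression, we do not cover misspecified models, or covariates that satisfy a small-ball condition but have no instrument.

\subsection{Related work}

\paragraph{Robust regression.}
Efficient high-dimensional robust estimation began with \cite{DKKLMS,LRV16}. For regression, robust gradient methods give error of order $\sqrt\e$ for well-conditioned covariates with bounded fourth moments \cite{PSBR20,Sever}. Better rates are known for Gaussian covariates \cite{DKS19}, and when the covariance of $x$ is known \cite{PJL}. Klivans, Kothari and Meka \cite{KKM18} introduced SoS algorithms for certifiably hypercontractive covariates. The closest result to ours is that of Bakshi and Prasad \cite{BP21}, who obtain error $\e^{1-1/k}$ when the covariates are certifiably $k$-hypercontractive and the noise is independent with $k$ bounded moments. They also treat misspecified models, at a slower rate.

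\paragraph{Removing certificates.}
Hopkins and Li \cite{HL19} showed that certifying moment bounds for arbitrary data is hard under the Small-Set Expansion Hypothesis. Hopkins and Tiegel \cite{HT26} showed that every bound on $q$-th moments can be certified after losing a factor $d^{1/4-1/(2q)}$. This gives regression algorithms for all hypercontractive covariates, with error growing polynomially in $d$. Novikov, Steurer and Tiegel \cite{NST23} estimate the center of certain symmetric distributions without moment assumptions, by applying robust mean estimation to a bounded transformation of the data. Their idea of transforming first is related to ours, but their transformation is fixed in advance.

\paragraph{Ideas we borrow.}
Replacing $x$ by a better-behaved function of $x$ in the normal equations is the classical idea behind instrumental variables and bounded-influence regression \cite{KW82}. The view that regression should need lower rather than upper bounds on the covariates is Mendelson's \cite{Men15}. Downweighting points in proportion to a score is the filter of \cite{DKKLMS}. What is new here is choosing the instrument by convex optimization under an SoS constraint, and the analysis of that program on corrupted data.

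\subsection{Organization}
Section~\ref{sec:techniques} explains the ideas and Section~\ref{sec:prelims} gives definitions. Section~\ref{sec:instrument} computes an instrument from corrupted covariates. Section~\ref{sec:regression} states and proves the main theorem. The appendices contain the examples, the concentration bounds and the lower bound.

\section{Techniques}\label{sec:techniques}

\subsection{Identifiability from an instrument}
Take $\Sigma=\Id$. Least squares solves $\E\,x(y-\iprod{x,\theta})=0$. An $\e$-fraction of points with $\iprod{x,u}\approx\e^{-1/2}$ and residuals of constant size moves the solution by $\sqrt\e$ in direction $u$. Such points barely affect second moments. Earlier SoS algorithms find them because they violate a certified bound on higher moments. For our covariates this cannot work, since the clean data may itself contain such points.

We make them harmless instead. For any function $\pi$ with $\E\,\pi(x)x^\top$ invertible, $\theta^*$ is the only solution of
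\[
\E\,\pi(x)\bigl(y-\iprod{x,\theta}\bigr)=0 .
\]
Suppose $\iprod{\pi,u}$ has $q$-th moment at most $1$ for every unit $u$, \emph{on the corrupted data}. Then by H\"older's inequality any $\e$-fraction of points with bounded residuals contributes only $O(\e^{1-1/q})$ to this equation. We need not know which points are outliers.

\subsection{From identifiability to algorithms}
Checking a moment bound for given vectors is hard. But the vectors $\pi(x_i)$ are ours to choose, so we can restrict attention to choices whose moment bound has an SoS proof. These form a convex set, and the correlation $\E\,\pi x^\top$ is linear in $\pi$. Finding a strong instrument is therefore a convex problem. Three difficulties remain.

\emph{The covariance is unknown.} Outliers can inflate the empirical covariance in some directions, which makes every instrument look weak. We show that the dual solution of the convex program then points at those directions, and we use it to filter (Lemma~\ref{lem:dichotomy}).

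\emph{The instrument may correlate with the noise.} It has $nd$ degrees of freedom and depends on points chosen by an adversary who has seen the noise. We add a quadratic penalty to the program. The optimal instrument is then a Lipschitz function of $x_i$ and of the dual solution, which has only $d^{O(q)}$ parameters, so uniform convergence applies. The function may be very large on the points the adversary deleted, and we deal with this by clipping it in the analysis.

\emph{An outlier can have a large instrument and a large residual at once.} Clipping the residuals gives error $\e^{1-1/t-1/q}$. A second filter, on a product of the two sizes, removes the factor $\e^{-1/q}$.

\section{Preliminaries}\label{sec:prelims}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\clip_b(r)=\max(-b,\min(r,b))$. Fix an even $q\ge4$.

\subsection{Certified moments}
A \emph{pseudoexpectation} is a linear functional $\pE$ on forms of degree $q$ in $v=(v_1,\dots,v_d)$ with $\pE\|v\|^q\le1$ and $\pE\,p^2\ge0$ for all forms $p$ of degree $q/2$. Let $\cQ$ be the set of polynomials
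\[
Q(\psi)=\pE\iprod{\psi,v}^q
\]
that arise in this way. We identify $Q$ with its coefficients $\pE\,v_{j_1}\cdots v_{j_q}$.

\begin{fact}\label{fact:Q}
\begin{enumerate}
\item[(a)] $\cQ$ is the feasible set of a semidefinite program of size $d^{O(q)}$, and all coefficients lie in $[-1,1]$.
\item[(b)] Each $Q\in\cQ$ is nonnegative, convex and homogeneous of degree $q$.
\item[(c)] If $Q\in\cQ$ and $\|N\|\le1$, then $\psi\mapsto Q(N\psi)$ is in $\cQ$.
\item[(d)] If $\|u\|\le1$, then $\psi\mapsto\iprod{\psi,u}^q$ is in $\cQ$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), if $p,p'$ are monomials of degree $q/2$ then $\|v\|^q-p^2$ is a sum of squares, so $|\pE pp'|\le(\pE p^2\,\pE p'^2)^{1/2}\le1$. For (b), $\iprod{\psi,v}^q$ is a square, and the second derivative of $Q$ in direction $h$ is $q(q-1)\pE(\iprod{\psi,v}^{q/2-1}\iprod{h,v})^2$. For (c), $p\mapsto\pE\,p(N^\top v)$ is a pseudoexpectation, because $\|v\|^q-\|N^\top v\|^q$ is a sum of squares. For (d), evaluate at $u$.
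\end{proof}

For a random vector $W$ put $[W]_q=\max_{Q\in\cQ}(\E\,Q(W))^{1/q}$. If $B^q\|v\|^q-\E\iprod{W,v}^q$ is a sum of squares, which is the form of certificate used in \cite{HL18}, then $[W]_q\le B$.

\begin{definition}[Instrument]\label{def:instrument}
Let $\Sigma=\E xx^\top$ be finite and invertible, and put $\tilde x=\Sigma^{-1/2}x$. A \emph{$(q,\beta)$-instrument} for $x$ is a random vector $W\in\R^d$, jointly distributed with $x$, with $[W]_q\le1$ and $\sigma_{\min}(\E\,W\tilde x^\top)\ge\beta$.
\end{definition}

Having an instrument is invariant under invertible linear maps of $x$, and necessarily $\beta\le1$. Replace $W$ by $\beta(\E W\tilde x^\top)^{-1}\E[W\mid x]$. By Jensen's inequality and Fact~\ref{fact:Q}(b,c), this lets us assume from now on that
\begin{equation}\label{eq:normalized}
W\text{ is a function of }x,\qquad [W]_q\le1,\qquad \E\,W\tilde x^\top=\beta\,\Id .
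\end{equation}

\begin{problem}\label{prob}
Let $2<t\le q$. Suppose $x$ has a $(q,\beta)$-instrument and $y=\iprod{x,\theta^*}+\xi$, with $\E[\xi\mid x]=0$ and $\E[|\xi|^t\mid x]\le\sigma^t$. From $n$ independent copies of $(x,y)$, an adversary who sees them all replaces at most $\e n$. Given the resulting pairs $(x_i,y_i)$ and the numbers $\e,t,q,\beta,\sigma$, estimate $\theta^*$.
\end{problem}

We use the abbreviations
\[
a=\sigma\e^{-1/t},\qquad b=\e^{-1/q},\qquad \delta=\e^{1/2-1/q},\qquad K=2^{12}/\beta ,
\]
so the target error is of order $\e a=\sigma\e^{1-1/t}$. We always assume that $0<\e<1$ and
\begin{equation}\label{eq:eps}
\e^{1/2-1/t-1/q}\le2^{-19}\beta .
\end{equation}
In particular $\delta\le2^{-19}\beta$, $K\delta\le2^{-7}$ and $\beta\ge\sqrt\e$.

\subsection{Weights and filtering}
For weights $w\in[0,1]^n$ write $\E_w[f]=\frac1n\sum_iw_if_i$ and $|w|=\E_w[1]$. The restriction of $w$ to a set $H$ is $w\one_H$. H\"older's inequality gives the following.

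\begin{fact}\label{fact:holder}
If $\E_\omega[p^q]\le A^q$ and $\E_\omega[f^2]\le D^2$, then $\E_\omega|p|\le A|\omega|^{1-1/q}$ and $\E_\omega|pf|\le AD|\omega|^{1/2-1/q}$.
\end{fact}

To \emph{downweight} $w$ by scores $s_i\ge0$ with $\E_w[s]>0$ is to replace each nonzero $w_i$ by $w_i(1-s_i/s_{\max})$, where $s_{\max}=\max_{w_i>0}s_i$. The next fact is immediate.

\begin{fact}\label{fact:filter}
Downweighting sets at least one more weight to zero. If $\E_{w\one_H}[s]\le\frac12\E_w[s]$, it removes no more weight from $H$ than from the complement of $H$.
\end{fact}

\section{Computing an instrument}\label{sec:instrument}

\subsection{The convex program}
For $Q\in\cQ$ and $c\in\R^d$ define
\[
\Psi_Q(c)=\argmax_{\psi\in\R^d}\ \Bigl\{\iprod{\psi,c}-Q(\psi)-\tfrac1d\|\psi\|^2\Bigr\}.
\]
The objective is $\frac2d$-strongly concave. Hence the maximizer is unique, $\Psi_Q(0)=0$, and with $\psi'=\Psi_{Q'}(c')$,
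\begin{equation}\label{eq:stable}
\|\Psi_Q(c)-\psi'\|\le\tfrac d2\bigl(\|c-c'\|+\|\nabla Q(\psi')-\nabla Q'(\psi')\|\bigr).
\end{equation}

Given weights $w$, put $S=\E_w[xx^\top]$ and $z_i=S^{-1/2}x_i$, so that $\E_w[zz^\top]=\Id$. Let $\cY=\{Y\succeq0:\tr Y=1\}$. For $\psi=(\psi_1,\dots,\psi_n)$, $Y\in\cY$ and $Q\in\cQ$ put
\[
\Lambda(\psi;Y,Q)=\E_w\Bigl[\tfrac1\beta\iprod{\psi,Yz}-Q(\psi)-\tfrac1d\|\psi\|^2\Bigr],
\qquad V(Y,Q)=\max_\psi\Lambda(\psi;Y,Q).
\]
The maximum is attained at $\psi_i=\Psi_Q(Yz_i/\beta)$. The function $V$ is convex, being a maximum of affine functions.

\begin{algo}[\textsc{FindInstrument}]\label{alg:instrument}
Start with $w=(1,\dots,1)$.
\begin{enumerate}
\item Form $S$ and $z_1,\dots,z_n$. Find $(Y,Q)$ minimizing $V$ over $\cY\times\cQ$.
\item If $V(Y,Q)\le2^{-12}$, downweight $w$ by the scores $z_i^\top Yz_i$ and return to step 1.
\item Otherwise put $\psi_i=\Psi_Q(Yz_i/\beta)$ and $J=\E_w[\psi z^\top]$. Output $w$, $S$ and $\pi_i=K^{-1}J^{-1}\psi_i$.
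\end{enumerate}
\end{algo}

\begin{remark}[Numerical accuracy]
As is customary, we treat convex programs as solved exactly. Each one optimizes a function with efficiently computable values and subgradients over a bounded semidefinite region or a ball, so the ellipsoid method reaches exponentially small error in polynomial time. The maximization defining $\Psi_Q$ is strongly concave, and our inequalities tolerate such errors after adjusting constants.
\end{remark}

\subsection{Deterministic conditions}
Let $(x_i^\circ,\xi_i)$ be the covariates and noise before corruption, indexed so that unchanged pairs keep their index. Let $R=\sqrt{2d/\e}$, and let $\chi(x)$ be the indicator that $\|\tilde x\|\le R$ and $\|W(x)\|\le R$. Put
\[
\bar x_i=\chi(x_i^\circ)\,\Sigma^{-1/2}x_i^\circ,\qquad \bar W_i=\chi(x_i^\circ)\,W(x_i^\circ),\qquad \bar\xi_i=\xi_i\one\{|\xi_i|\le a\}.
\]
The \emph{good set} $G$ consists of the unchanged indices with $\chi(x_i^\circ)=1$ and $|\xi_i|\le a$. A \emph{candidate} is a sequence of the form
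\[
\pi_i^\circ=N\,\Psi_Q(A\bar x_i),\qquad Q\in\cQ,\quad\|N\|\le1,\quad\|A\|\le3/\beta^2 .
\]
Candidates are defined on the clean sample, including the points the adversary deleted. We condition on the following events.
\begin{enumerate}
\item[(D1)] $|G|\ge(1-4\e)n$.
\item[(D2)] $\frac1n\sum_i\bar x_i\bar x_i^\top\preceq2\,\Id$, and $\frac1n\sum_iQ(\bar W_i)\le2$ for all $Q\in\cQ$.
\item[(D3)] $\|\frac1n\sum_i\bar W_i\bar x_i^\top-\beta\,\Id\|\le\beta/4$.
\item[(D4)] For every candidate and unit vector $u$, the numbers $h_i=\clip_b\iprod{u,\pi_i^\circ}$ satisfy
\[\textstyle\frac1n\sum_i\bigl(h_i\bar\xi_i-\e a|h_i|\bigr)\le\e a.\]
\item[(D5)] For every candidate and $Q'\in\cQ$, the numbers $m_i=\min(Q'(\pi_i^\circ),1/\e)$ satisfy
\[\textstyle\frac1n\sum_im_i\bigl(|\bar\xi_i/\sigma|^t-1\bigr)\le1.\]
\end{enumerate}

\begin{lemma}\label{lem:concentration}
There is a universal constant $C$ such that, if $n\ge(d/\e)^{Cq}$, then (D1)--(D5) hold with probability at least $1-e^{-d/\e}$, whatever the adversary does.
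\end{lemma}
The proof is in Appendix~\ref{app:concentration}. By Fact~\ref{fact:Q}(d) and Jensen's inequality, (D2) also gives $\frac1n\sum_i\bar W_i\bar W_i^\top\preceq2\,\Id$.

Call $w$ \emph{safe} if $\sum_{i\in G}(1-w_i)\le\sum_{i\notin G}(1-w_i)$. By (D1), safe weights satisfy
\begin{equation}\label{eq:safe}
|w\one_G|\ge1-8\e .
\end{equation}
The main result of this section is the following.

\begin{lemma}\label{lem:instrument}
Under (D1)--(D3), \textsc{FindInstrument} stops after at most $n$ rounds, and its output has these properties.
\begin{enumerate}
\item[(i)] $w$ is safe, and $\|S^{-1/2}\Sigma^{1/2}\|\le3/\beta$.
\item[(ii)] $\E_w[\pi z^\top]=\Id/K$.
\item[(iii)] $\E_w[Q'(\pi)]\le1$ for all $Q'\in\cQ$. In particular $\E_w\iprod{u,\pi}^q\le1$ for unit $u$.
\item[(iv)] There is a candidate $\pi^\circ$ with $\pi_i=\pi_i^\circ$ for all $i\in G$.
\end{enumerate}
\end{lemma}
Note that (ii) and (iii) are averages over all points, outliers included.

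\subsection{Proof of Lemma~\ref{lem:instrument}}
We first show that the true instrument survives filtering. Write $M=S^{-1/2}\Sigma^{1/2}$, so that $z_i=M\bar x_i$ for $i\in G$.

\begin{lemma}\label{lem:survive}
Let $w$ be safe, and put $J_0=\E_{w\one_G}[\bar W\bar x^\top]$. Then $\|J_0-\beta\,\Id\|\le\beta/2$. Moreover $S\succeq\beta^2\Sigma/8$, so $S$ is invertible and $\|M\|\le3/\beta$.
\end{lemma}
\begin{proof}
The matrix $J_0$ differs from the average in (D3) by $\E_\omega[\bar W\bar x^\top]$, where $\omega=1-w\one_G$ has $|\omega|\le8\e$. By (D2) and Fact~\ref{fact:holder}, this difference has norm at most $2^{1/q}\sqrt2\,(8\e)^{1/2-1/q}\le6\delta\le\beta/4$. This proves the first claim. For a unit vector $u$, Cauchy--Schwarz gives
\[
\beta^2/4\le(u^\top J_0u)^2\le2\,\E_{w\one_G}\iprod{\bar x,u}^2\le2\,u^\top\Sigma^{-1/2}S\Sigma^{-1/2}u.\qedhere
\]
\end{proof}

The next lemma justifies step 2. If no strong instrument exists for the current data, the dual variable $Y$ sees mostly outliers.

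\begin{lemma}\label{lem:dichotomy}
If $w$ is safe and $V(Y,Q)\le2^{-12}$, then $\E_{w\one_G}[z^\top Yz]\le\frac12=\frac12\E_w[z^\top Yz]$.
\end{lemma}
\begin{proof}
Take a polar decomposition $M=HU$, with $H\succ0$ and $U$ orthogonal, so that $UM^\top=H$. By Lemma~\ref{lem:survive}, the matrix $N=\frac\beta2UJ_0^{-1}$ has norm at most $1$. Put $s=1/128$, and test the program with $\psi_i=sN\bar W_i$ for $i\in G$ and $\psi_i=0$ otherwise. Then
\[
\E_w[\psi z^\top]=sNJ_0M^\top=\tfrac{s\beta}2H .
\]
By (D2) and Fact~\ref{fact:Q}(c), we have $\E_w[Q(\psi)]\le2s^q\le2s^2$ and $\E_w\|\psi\|^2\le2s^2d$. Therefore
\[
2^{-12}\ge V(Y,Q)\ge\tfrac s2\tr(YH)-4s^2=2^{-8}\tr(YH)-2^{-12},
\]
which gives $\tr(YH)\le1/8$.

Let $B=\E_{w\one_G}[zz^\top]$. We have $B\preceq\Id$, so $B\preceq B^{1/2}$. By (D2) we also have $B\preceq2MM^\top=2H^2$. The square root is operator monotone, so $B\preceq B^{1/2}\preceq\sqrt2H$. Hence $\tr(YB)\le\sqrt2/8<1/2$. Finally, $\E_w[z^\top Yz]=\tr Y=1$.
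\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:instrument}]
The initial weights are safe. By Lemma~\ref{lem:dichotomy} and Fact~\ref{fact:filter}, each round keeps them safe and zeroes one more of them. So the algorithm stops within $n$ rounds, and (i) follows from Lemma~\ref{lem:survive}.

Consider the last round. The function $\Lambda$ is concave in $\psi$ and affine in $(Y,Q)$. The set $\cY\times\cQ$ is compact and convex. By \eqref{eq:stable}, the best responses $\Psi_Q(Yz_i/\beta)$ lie in a fixed ball. The minimax theorem therefore provides a $\psi$ that forms a saddle point with the minimizer $(Y,Q)$. On the support of $w$, the best response to $(Y,Q)$ is unique, so this $\psi$ is the one computed in step 3. It follows that
\[
\Lambda(\psi;Y',Q')\ge V(Y,Q)>2^{-12}\qquad\text{for all }Y'\in\cY,\ Q'\in\cQ .
\]
Let $g=\max_{Q'}\E_w[Q'(\psi)]$. Taking $Y'=uu^\top$ shows that $u^\top Ju\ge\lambda:=\beta(2^{-12}+g)$ for every unit $u$. Thus $J$ is invertible with $\|J^{-1}\|\le1/\lambda\le K$, and (ii) holds by the definition of $\pi$.

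By Fact~\ref{fact:Q}(b,c), $\E_w[Q'(\pi)]\le g/(K\lambda)^q$. Since $K\lambda=1+2^{12}g\ge\max(1,g)\ge g^{1/q}$, this proves (iii). For (iv), take $N=J^{-1}/K$ and $A=YM/\beta$.
\end{proof}

\section{Robust regression: algorithm and analysis}\label{sec:regression}

\begin{theorem}[Main theorem]\label{thm:main}
There is a universal constant $C$ with the following property. In Problem~\ref{prob}, assume \eqref{eq:eps} and $n\ge(d/\e)^{Cq}$. Then \textsc{Regress} runs in time polynomial in $n$ and the length of its input, and with probability at least $1-e^{-d/\e}$ its output satisfies
\[
\|\Sigma^{1/2}(\hat\theta-\theta^*)\|\le C\sigma\,\e^{1-1/t}/\beta^2 .
\]
\end{theorem}

For any $t>2$, every even $q\ge t$ with $q>2t/(t-2)$ makes the exponent in \eqref{eq:eps} positive. In Theorem~\ref{thm:smoothed} we may take $\beta=\tau/\sqrt{2q}$ by Lemma~\ref{lem:examples}(a), so that theorem is a special case.

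\subsection{Algorithm}
The algorithm works with $\phi=S^{1/2}\theta$, so that $\iprod{x_i,\theta}=\iprod{z_i,\phi}$. Put $\phi^*=S^{1/2}\theta^*$ and $\rho=K\e^{1-1/q}a$.

\begin{algo}[\textsc{Regress}]\label{alg:regress}\leavevmode
\begin{enumerate}
\item Run \textsc{FindInstrument} to obtain $w$, $S$ and $\pi$. Put $z_i=S^{-1/2}x_i$.
\item Set $\phi=0$ and $D=2K(a+\max_i|y_i|)$. While $D>107\rho$, update
\[
\phi\gets\phi+K\,\E_w\bigl[\pi\cdot\clip_{a+D/\sqrt\e}(y-\iprod{z,\phi})\bigr],\qquad D\gets D/2+53\rho .
\]
\item Put $r_i=\clip_{2a}(y_i-\iprod{z_i,\phi})$. For $Q'\in\cQ$ define the scores
\[
s_i(Q')=|r_i/2\sigma|^t\min\bigl(Q'(\pi_i),1/\e\bigr).
\]
Set $w'=w$. While some $Q'\in\cQ$ has $\E_{w'}[s(Q')]>12$, downweight $w'$ by $s(Q')$.
\item Output $\hat\theta=S^{-1/2}\hat\phi$, where $\hat\phi=\phi+K\,\E_{w'}[\pi r]$.
\end{enumerate}
\end{algo}

In step 2 the quantity $D-106\rho$ halves each time, so the number of iterations is logarithmic. In step 3 the function $\E_{w'}[s(Q')]$ is concave in $Q'$, so it can be maximized efficiently, and there are at most $n$ rounds. This proves the claim about running time. For the rest of the section we assume (D1)--(D5).

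\subsection{The instrument is nearly uncorrelated with the noise}
We use an elementary inequality in place of H\"older's inequality.

\begin{lemma}\label{lem:pointwise}
If $P\ge0$ and $0\le X\le\e^{-1/t}$, then
\[
PX\le\e^{1-1/t}\bigl(X^t\min(P^q,1/\e)+P^q+1/\e\bigr).
\]
\end{lemma}
\begin{proof}
If $P\le1$, then $PX\le\e^{-1/t}$. If $1<P\le b$, put $Z=P^{q/t}X$, which is at least $PX$ because $q\ge t$. Either $Z\le\e^{-1/t}$, or $Z\le\e^{1-1/t}Z^t=\e^{1-1/t}X^tP^q$. If $P>b$, put $\Pi=P/b>1$. Young's inequality and $t/(t-1)\le q$ give
\[
PX\le\e^{-1/t}\,\Pi X\le\e^{-1/t}(X^t+\Pi^q)=\e^{1-1/t}(X^t/\e+P^q).\qedhere
\]
\end{proof}

Let $\pi^\circ$ be the candidate from Lemma~\ref{lem:instrument}(iv). We have no control over its size on deleted points, but its truncation is controlled on the whole clean sample.

\begin{lemma}\label{lem:truncated}
For every $Q'\in\cQ$, the numbers $m_i=\min(Q'(\pi_i^\circ),1/\e)$ satisfy
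\[
\textstyle\frac1n\sum_im_i\le9\qquad\text{and}\qquad\frac1n\sum_im_i|\bar\xi_i/\sigma|^t\le10 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:instrument}(iii,iv), $\E_{w\one_G}[m]\le1$. By \eqref{eq:safe} the remaining weight is at most $8\e$, so it contributes at most $8$. The second bound follows from the first and (D5).
\end{proof}

\begin{lemma}\label{lem:noise}
If $0\le\omega\le w\one_G$ and $|\omega|\ge1-14\e$, then $\|\E_\omega[\pi\xi]\|\le48\,\e a$.
\end{lemma}
\begin{proof}
Fix a unit vector $u$. Put $p_i=\iprod{u,\pi_i^\circ}$ and $h_i=\clip_b(p_i)$. Then $h_i^q=\min(p_i^q,1/\e)$, so Lemma~\ref{lem:truncated} applies with $m_i=h_i^q$. Since $\omega$ is supported on $G$,
\[
\iprod{u,\E_\omega[\pi\xi]}=\frac1n\sum_ih_i\bar\xi_i\;-\;\E_{1-\omega}[h\bar\xi]\;+\;\E_\omega[(p-h)\bar\xi].
\]
By (D4) and Jensen's inequality, the first term is at most $\e a(1+9^{1/q})\le3\e a$.

For the second term, apply Lemma~\ref{lem:pointwise} with $P=|h_i|$ and $X=|\bar\xi_i|/\sigma$. As $|1-\omega|\le14\e$, its absolute value is at most $\e a(10+9+14)$.

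The third term involves only indices with $|p_i|>b$. These have $\omega$-weight at most $\e$, because $\E_\omega[p^q]\le1$. Use $|p_i-h_i|\le|p_i|$ and apply Lemma~\ref{lem:pointwise} with $P=|p_i|$ on these indices. This gives the bound $\e a(10+1+1)$.

The three bounds add up to $48\e a$.
\end{proof}

\subsection{Contraction}

\begin{lemma}\label{lem:contract}
Throughout step 2 we have $\|\phi-\phi^*\|\le D$. Hence at its end
\[
\|\phi-\phi^*\|\le107\rho\le\sigma\sqrt\e .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:instrument}(ii), every vector $\Delta$ satisfies
\begin{equation}\label{eq:reproduce}
\Delta=K\,\E_w\bigl[\pi\iprod{z,\Delta}\bigr].
\end{equation}
Apply this to $\phi^*$. On $G$ we have $|\iprod{z_i,\phi^*}|\le|y_i|+a$, and the complement of $G$ has weight at most $4\e$. By Fact~\ref{fact:holder} and Lemma~\ref{lem:instrument}(iii),
\[
\|\phi^*\|\le K(a+\max_i|y_i|)+2K\delta\|\phi^*\|.
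\]
Since $2K\delta\le1/2$, the claim holds initially.

Now suppose $\Delta=\phi^*-\phi$ has norm at most $D$. Put $f_i=\iprod{z_i,\Delta}$, so that $\E_w[f^2]\le D^2$. Let $c_i$ be the clipped residual used in the update, and $\phi^+$ the next iterate. By \eqref{eq:reproduce},
\[
\phi^+-\phi^*=K\,\E_w[\pi(c-f)].
\]
Let $\omega$ be the restriction of $w$ to $\{i\in G:|f_i|\le D/\sqrt\e\}$. By Markov's inequality, (D1) and \eqref{eq:safe}, we have $|w-\omega|\le5\e$ and $|\omega|\ge1-9\e$. On the support of $\omega$ no clipping occurs, so $c_i-f_i=\xi_i$. Using Lemma~\ref{lem:noise} for $\omega$ and Fact~\ref{fact:holder} for $w-\omega$,
\begin{align*}
\|\phi^+-\phi^*\|&\le K\Bigl(48\e a+(5\e)^{1-1/q}\bigl(a+D/\sqrt\e\bigr)+(5\e)^{1/2-1/q}D\Bigr)\\
&\le53\rho+8K\delta D\;\le\;53\rho+D/2 .
\end{align*}
Finally, $107\rho/(\sigma\sqrt\e)=107K\e^{1/2-1/t-1/q}\le1$ by \eqref{eq:eps}.
\end{proof}

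\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:concentration} we may assume (D1)--(D5). Let $\phi$ be the result of step 2. Put $f_i=\iprod{z_i,\phi^*-\phi}$ and $G'=\{i\in G:|f_i|\le\sigma\}$. By Lemma~\ref{lem:contract} and Markov's inequality, $G\setminus G'$ has $w$-weight at most $\e$. So the complement of $G'$ has $w$-weight at most $5\e$.

\emph{The filter.} For $i\in G'$ we have $|\xi_i+f_i|\le a+\sigma\le2a$, so $r_i=\xi_i+f_i$. By convexity, $|r_i/2\sigma|^t\le\frac12(|\xi_i/\sigma|^t+1)$. Lemmas~\ref{lem:truncated} and~\ref{lem:instrument}(iii) then give
\[
\E_{w\one_{G'}}[s(Q')]\le\tfrac12(10+1)<6\qquad\text{for every }Q'\in\cQ.
\]
By Fact~\ref{fact:filter}, step 3 removes no more weight from $G'$ than from its complement, and hence removes at most $5\e$ from $G'$. With $w'$ the final weights, put $\omega=w'\one_{G'}$. Then
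\[
|\omega|\ge1-14\e,\qquad|w'-\omega|\le5\e,\qquad|w-\omega|\le10\e .
\]

\emph{The error.} By \eqref{eq:reproduce},
\[
\frac{\hat\phi-\phi^*}K=\E_{w'}[\pi r]-\E_w[\pi f]=\E_\omega[\pi\xi]+\E_{w'-\omega}[\pi r]-\E_{w-\omega}[\pi f].
\]
The first term has norm at most $48\e a$ by Lemma~\ref{lem:noise}.

For the second term, fix a unit vector $u$. When the filter stops, $\E_{w'}[s(Q')]\le12$ holds for all $Q'$, and in particular for $Q'=\iprod{\cdot,u}^q$. Lemma~\ref{lem:pointwise} with $P=|\iprod{u,\pi_i}|$ and $X=|r_i|/2\sigma$ gives
\[
\E_{w'-\omega}\bigl|\iprod{u,\pi}r\bigr|\le2\e a(12+1+5)=36\e a .
\]

By Fact~\ref{fact:holder} and Lemma~\ref{lem:contract}, the third term has norm at most
\[
(10\e)^{1/2-1/q}\cdot107\rho\le4\cdot107K\e^{1/2-2/q}\cdot\e a\le4\e a,
\]
where we used $q\ge t$ and \eqref{eq:eps}.

Altogether $\|\hat\phi-\phi^*\|\le88K\e a$. By Lemma~\ref{lem:instrument}(i),
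\[
\|\Sigma^{1/2}(\hat\theta-\theta^*)\|\le\frac3\beta\cdot88K\e a=O\bigl(\sigma\e^{1-1/t}/\beta^2\bigr).\qedhere
\]
\end{proof}

\appendix

\section{Distributions with instruments}\label{app:examples}

A standard Gaussian $g$ has $\E\iprod{g,v}^q=(q-1)!!\,\|v\|^q$, so $[g]_q\le\sqrt q$. More generally, we use the theorem of \cite{DHPT}: there is a universal $C$ such that, if $g$ is centered and $\E|\iprod{g,u}|^m\le(s\sqrt m)^m$ for all unit $u$ and all $m\ge1$, then $(Cs\sqrt q)^q\|v\|^q-\E\iprod{g,v}^q$ is a sum of squares for every even $q$. Thus $[g]_q\le Cs\sqrt q$. This theorem is needed only for the subgaussian examples.

\begin{lemma}\label{lem:examples}
Let $\Sigma=\E xx^\top$ be finite and invertible. In (a) and (b), let $g$ be a random vector whose second moment matrix $\Sigma_0$ satisfies $\Sigma_0\succeq\Sigma/\kappa$ and $[\Sigma_0^{-1/2}g]_q\le B$. In each case below, $x$ has a $(q,\beta)$-instrument.
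\begin{enumerate}
\item[(a)] $x=g+e$ with $\E\,ge^\top=0$. Here $\beta=1/(B\sqrt\kappa)$.
\item[(b)] $x=g$ on an event of probability $\alpha$ that is independent of $g$. Here $\beta=\alpha/(B\sqrt\kappa)$.
\item[(c)] $x$ is an invertible linear image of a vector $x'$ with independent centered coordinates satisfying $\E x_j'^2=1$ and $\E|x_j'|\ge c$. Here $\beta=c/(2\sqrt q)$.
\item[(d)] $x=rAg$, with $g$ standard Gaussian, $A$ invertible, and $r\ge0$ independent of $g$ with $\E r\ge c(\E r^2)^{1/2}$. Here $\beta=c/\sqrt q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $W=\Sigma_0^{-1/2}g/B$. Then $\E W\tilde x^\top=\Sigma_0^{1/2}\Sigma^{-1/2}/B$, whose singular values are at least $1/(B\sqrt\kappa)$. For (b), multiply this $W$ by the indicator of the event.

For (c), we may assume $x=x'$. Let $s_j=\sign(x_j)$, and let $s'$ be an independent copy of $s$. The coordinates of $s-s'$ are independent, symmetric and bounded by $2$. So $\E\iprod{s-s',v}^q$ contains only squares of monomials, with coefficients at most those for $\cN(0,4\,\Id)$. By Jensen's inequality, $[s-\E s]_q\le[s-s']_q\le2\sqrt q$. Take $W=(s-\E s)/(2\sqrt q)$. Then $\E Wx^\top$ is diagonal with entries $\E|x_j|/(2\sqrt q)$.

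For (d), take $W=g/\sqrt q$. Then $\E W\tilde x^\top$ is an orthogonal matrix times $\E r/(q\,\E r^2)^{1/2}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:concentration}}\label{app:concentration}

Conditions (D2)--(D5) concern only the clean sample. Recall that $\beta\ge\sqrt\e$, and that $\e$ is below a small absolute constant by \eqref{eq:eps}.

\paragraph{Conditions (D1)--(D3).}
We have $\E\|\tilde x\|^2=d$ and $\E\|W\|^2\le d$, so $\Pr[\chi=0]\le\e$. Also $\Pr[|\xi|>a]\le\e$. By Hoeffding's inequality, at most $3\e n$ indices fail one of these two tests, which gives (D1).

In expectation, $\E\,\chi\tilde x\tilde x^\top\preceq\Id$, and $\E\,Q(\chi W)\le1$ for every $Q\in\cQ$. By \eqref{eq:normalized} and H\"older's inequality, $\|\E\,\chi W\tilde x^\top-\beta\,\Id\|\le\delta\le\beta/8$. Each entry of $\bar x_i\bar x_i^\top$, $\bar W_i\bar x_i^\top$ and $\bar W_i^{\otimes q}$ is bounded by $R^q$. By Hoeffding's inequality and a union bound, all their empirical means are within $\beta/(8d^q)$ of their expectations. The coefficients of any $Q$ lie in $[-1,1]$, so (D2) and (D3) follow.

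\paragraph{Conditions (D4) and (D5).}
We use a standard net bound. Let $F_\vartheta$, for $\vartheta$ in a subset of $[-L,L]^k$, be functions of one sample. Suppose they are bounded by $L$, are $L$-Lipschitz in $\vartheta$ for the sup norm, and have $\E F_\vartheta\le0$. Apply Hoeffding's inequality at the points of a $\gamma/(2L)$-net. This shows that the empirical means of all the $F_\vartheta$ are at most $\gamma$, except with probability
\begin{equation}\label{eq:net}
(1+4L^2/\gamma)^k\exp\bigl(-n\gamma^2/8L^2\bigr).
\end{equation}

For (D4), take $F=h\bar\xi/a-\e|h|$ and $\gamma=\e$, with parameters $(Q,N,A,u)$. Because $\xi$ is conditionally centered,
\[
\bigl|\E[\bar\xi\mid x]\bigr|=\bigl|\E[\xi\one\{|\xi|>a\}\mid x]\bigr|\le\sigma^t/a^{t-1}=\e a.
\]
Since $h$ is a function of $x$, this gives $\E F\le0$.

For (D5), take $F=m(|\bar\xi/\sigma|^t-1)$ and $\gamma=1$, with parameters $(Q,N,A,Q')$. Here $\E F\le0$, because $m$ is a nonnegative function of $x$ and $\E[|\bar\xi|^t\mid x]\le\sigma^t$.

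In both cases $|F|\le2/\e^2$ and $k=d^{O(q)}+O(1)$. It remains to bound the Lipschitz constant. By \eqref{eq:stable}, $\Psi_Q(A\bar x)$ lies in the ball of radius $R'=3dR/(2\beta^2)=(d/\e)^{O(1)}$. Suppose each coefficient of $Q$ changes by at most $\eta$. On this ball, $Q$ then changes by at most $\eta d^{q/2}R'^q$, and $\nabla Q$ by at most $q\eta d^{q/2}R'^{q-1}$. Also $\|\nabla Q\|\le qd^{q/2}R'^{q-1}$ there. By \eqref{eq:stable}, and since clipping and taking a minimum are $1$-Lipschitz, we may take $L=(d/\e)^{O(q)}$.

For $n\ge(d/\e)^{Cq}$ with $C$ large, \eqref{eq:net} and the earlier failure probabilities sum to at most $e^{-d/\e}$.\qed

\section{The rate is optimal}\label{app:lower}

We recall the standard two-point argument. Take $d=1$ and $x=1$, so that $W=1$ is a $(q,1)$-instrument. In the first model $y=0$ always, and $\theta^*=0$. In the second, $y=a/2$ with probability $\e/2$ and $y=0$ otherwise. Then $\theta^*=\e a/4$ and $\E|y-\theta^*|^t\le2^t\E|y|^t\le\sigma^t$. For $n\gg1/\e$, with high probability the adversary can turn a sample from the second model into the all-zero sample. So every estimator has error at least $\sigma\e^{1-1/t}/8$, with probability at least $1/2-o(1)$, in one of the two models.

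\end{document}
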